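\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newtheorem{Th}{\hskip\parindent Theorem}
\newtheorem{Le}{\hskip\parindent Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\le}{\leqslant}\renewcommand{\ge}{\geqslant}

\title{Limiting Distribution of Frobenius Numbers for $n=3$:\\
an Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Shur, Sinai and
Ustinov~\cite{SSU} that Frobenius numbers of random triples have a
limiting distribution. The only tools are Pick's formula, the Chinese
remainder theorem and Riemann sums. We first fix the notation and
recall what is known.

\medskip
An integer vector is \emph{primitive} if the greatest common divisor
of its coordinates is $1$. Let $a=(a_1,\dots,a_n)$ be primitive with
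positive coordinates. An integer is \emph{representable} if it equals
$a\cdot x$ for some $x\in\Z_{\ge0}^n$, and the Frobenius number $F(a)$
is the greatest integer that is not. For $n=2$ it is given by
Sylvester's formula $a_1a_2-a_1-a_2$. From now on $n=3$. We write
$Q_N$ for the set of all primitive vectors in $\{1,\dots,N\}^3$ and
$P_N$ for the uniform probability on $Q_N$, and we study the random
variable
$$
  f_N(a)=\frac{F(a)}{N^{3/2}}.
$$

Its limiting distribution was obtained in~\cite{SSU}, following a plan
of Bourgain and Sinai~\cite{BS}, by means of continued fractions and
Kloosterman sums. Ustinov~\cite{U} sharpened the result.
Marklof~\cite{M} treated all $n\ge3$ using the equidistribution of
Farey points on expanding horospheres. The most economical scheme
known to us is the variant of his argument described in~\cite[\S1]{Li}
(see also~\cite{BKL}). It has two steps. By a formula of
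Kannan~\cite{K}, the number $F(a)+a_1+a_2+a_3$ is the covering radius
of a triangle with respect to the lattice
$$
  L_a=\{x\in\Z^3: a\cdot x=0\}.
$$
One then invokes an equidistribution theorem for these lattices, and
this is where the difficulty lies. Besides~\cite{M}, such theorems
come from Schmidt's work on sublattices of $\Z^m$~\cite{S98}, applied
to Frobenius numbers in~\cite{AH,S15}, and from counting lattice
points in Lie groups~\cite{HK}. (We cite Schmidt's papers at second
hand.)

\medskip
We keep the first step, with a proof, and replace the second by a
direct count. The vector $a$ is written as a cross product, and the
six coordinates of the two factors are taken as the variables. We use
the following standard fact: for primitive $a\in\Z^3$ and
$u,v\in\Z^3$,
\begin{equation}\label{eq_basis}
  (u,v)\ \text{is a basis of}\ L_a
  \quad\Longleftrightarrow\quad u\times v=\pm a.
\end{equation}
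Indeed, choose $b\in\Z^3$ with $a\cdot b=1$. Then
$\Z^3=L_a\oplus\Z b$, and $u\times v=\det(u,v,b)\,a$ for all
$u,v\in L_a$. This gives~\eqref{eq_basis}. In particular the covolume
of $L_a$ is the Euclidean length $|a|$.

\medskip
For $a\in Q_N$ take a basis of $L_a$ with the least value of
$|u|^2+|v|^2$. Choose the order and the signs so that $|u|\le|v|$,
$u_1\ge0$ and $u\times v=a$. We call $\beta(a)=(u,v)$ the
\emph{reduced basis}; if there are several candidates, we fix any one
of them. Minimality gives $|v\pm u|\ge|v|$, so $\beta(a)/\sqrt N$ lies
in the region
$$
  D=\bigl\{(u,v)\in\R^6:\ u\times v\in(0,1]^3,\ \
  2|u\cdot v|\le|u|^2\le|v|^2,\ \ u_1\ge0\bigr\}.
$$
This region is defined by sign conditions on finitely many non-zero
polynomials. The union $Z$ of their zero sets is closed, has Lebesgue
measure zero and contains the boundary of $D$.

\begin{Th}\label{Th_1}
The volume of $D$ is finite and positive. If the boundary of a set
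$E\subset D$ has measure zero, then
$$
  \lim_{N\to\infty}P_N\left\{\frac{\beta(a)}{\sqrt N}\in E\right\}
  =\frac{\vol E}{\vol D}.
$$
\end{Th}

This is a version of the equidistribution theorems mentioned above.
Our contribution is its short proof.

\medskip
Let $X\supset D$ be the open cone of all $(u,v)\in\R^6$ for which
$u\times v$ has positive coordinates. For such a pair let $\sigma$ be
the sum of these coordinates, and put
\begin{gather*}
  g(y)=\max_{1\le j\le3}(y_1u_j+y_2v_j)\qquad(y\in\R^2),\\
  \rho=\sup_{y\in\R^2}\,\min_{m\in\Z^2}g(m-y),\qquad
  \Phi(u,v)=\sigma\rho.
\end{gather*}
We prove the main theorem of~\cite{SSU} in the following form.

\begin{Th}\label{Th_2}
For every real $t$
$$
  \lim_{N\to\infty}P_N\{f_N(a)\le t\}=G(t),\qquad
  G(t)=\frac{\vol\{(u,v)\in D:\Phi(u,v)\le t\}}{\vol D},
$$
and $G$ is a continuous probability distribution function.
\end{Th}

In section~\ref{Sec_2} we deduce Theorem~\ref{Th_2} from
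Theorem~\ref{Th_1}, which is proved in section~\ref{Sec_3}. The whole
ensemble $Q_N$ is treated at once: the $a_j$ need not be pairwise
coprime.

\section{The limiting distribution of $f_N(a)$}\label{Sec_2}

The identity in the next lemma is Kannan's formula~\cite{K}, written
symmetrically in the three coordinates.

\begin{Le}\label{Le_1}
The function $\Phi$ is finite, positive and continuous on $X$, and
$\Phi(\lambda u,\lambda v)=\lambda^3\Phi(u,v)$ for $\lambda>0$. For
$a\in Q_N$
\begin{equation}\label{eq_Kannan}
  \Phi(\beta(a))=F(a)+a_1+a_2+a_3.
\end{equation}
\end{Le}

\begin{proof}
Fix $(u,v)\in X$. For $y\ne0$ the vector $y_1u+y_2v$ is non-zero and
orthogonal to the positive vector $u\times v$, so it has a positive
coordinate. By compactness of the unit circle,
$c|y|\le g(y)\le C|y|$ for some $c,C>0$. Hence the minimum over $m$ is
attained and $0<\rho<\infty$. If $(u,v)$ moves by a small distance
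$\eta$, then $g(y)$ changes by at most $\eta|y|\le(\eta/c)g(y)$, and
so $\rho$ changes by at most $(\eta/c)\rho$. This proves continuity.
The functions $\sigma$ and $\rho$ are homogeneous of degrees $2$ and
$1$, so $\Phi$ is homogeneous of degree $3$.

Now let $(u,v)=\beta(a)$. Every $z\in\R^3$ can be written uniquely as
$z=y_1u+y_2v+s(1,1,1)$, and then $a\cdot z=\sigma s$. Inequalities and
integer parts of vectors being taken coordinatewise, we have
\begin{align*}
  s\ge\min_{m\in\Z^2} g(m-y)
  &\iff z\ge\ell\ \text{ for some }\ell=m_1u+m_2v\in L_a\\
  &\iff \lfloor z\rfloor-\ell\ge0\ \text{ for some }\ell\in L_a\\
  &\iff a\cdot\lfloor z\rfloor\ \text{ is representable}.
\end{align*}
Take the supremum of $a\cdot z$ over all $z$ for which these
conditions fail. By the first condition it equals $\sigma\rho$. By the
last one it equals $F(a)+a_1+a_2+a_3$, because
$a\cdot\lfloor z\rfloor$ can be any non-representable integer while
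$z-\lfloor z\rfloor$ ranges freely over $[0,1)^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th_2}]
By Lemma~\ref{Le_1} the level set $\{\Phi=t\}$ meets each ray from the
origin at most once. Integrating in polar coordinates, we see that it
has measure zero. Therefore $G$, which is the distribution function of
$\Phi$ at a uniform random point of $D$, is continuous. Moreover, the
boundary of $D\cap\{\Phi\le t\}$ lies in $Z\cup\{\Phi=t\}$, so
Theorem~\ref{Th_1} gives
$$
  P_N\bigl\{\Phi\bigl(\beta(a)/\sqrt N\bigr)\le t\bigr\}\to G(t)
  \qquad\text{for every }t.
$$
By~\eqref{eq_Kannan} and homogeneity,
$$
  0\le\Phi\bigl(\beta(a)/\sqrt N\bigr)-f_N(a)
  =\frac{a_1+a_2+a_3}{N^{3/2}}\le\frac3{\sqrt N}.
$$
Thus for each $\varepsilon>0$ all limit points of
$P_N\{f_N(a)\le t\}$ lie between $G(t)$ and $G(t+\varepsilon)$. Let
$\varepsilon\to0$.
\end{proof}

\section{Statistical properties of reduced bases}\label{Sec_3}

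Call $(u,v)\in\Z^6$ a \emph{primitive pair} if $u\times v$ is
primitive. We shall count primitive pairs in $\sqrt N\,D$. There are
two obstacles: primitivity involves infinitely many primes, and $D$ is
unbounded. One classical inequality removes both.

\begin{Le}\label{Le_2}
Let $\Lambda$ be a lattice of covolume $\Delta$ in a Euclidean plane.
If the vectors of $\Lambda$ of length at most $R$ span the plane, then
their number $k$ is at most $6\pi R^2/\Delta$.
\end{Le}

\begin{proof}
Their convex hull is a non-degenerate lattice polygon containing
$k\ge3$ lattice points. Its area is at most $\pi R^2$, and by Pick's
formula it is at least $(k/2-1)\Delta\ge k\Delta/6$.
\end{proof}

The next lemma uses the usual separation of small and large primes
(compare~\cite{E}). Its constant
$$
  \delta=\prod_p(1-p^{-2})(1-p^{-3})=\frac1{\zeta(2)\zeta(3)}>0
$$
is the known density of unimodular $2\times3$ matrices~\cite{MRW}.

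\begin{Le}\label{Le_3}
Let $B\subset X$ be a bounded set whose boundary has measure zero. As
$T\to\infty$, the number of primitive pairs in $TB$ is
$(\delta\vol B+o(1))\,T^6$.
\end{Le}

\begin{proof}
A pair is primitive if and only if $u$ and $v$ are linearly
independent modulo every prime $p$. Of the $p^6$ pairs modulo $p$,
exactly $(p^3-1)(p^3-p)$ are independent. For fixed $q$, each residue
class of $\Z^6$ modulo $q$ has $(\vol B+o(1))(T/q)^6$ points in $TB$,
since the indicator of $B$ is Riemann integrable. Fix $M$. By the
Chinese remainder theorem, the number of integer pairs in $TB$ that
are independent modulo all $p\le M$ is
\begin{equation}\label{eq_small}
  \Bigl(\vol B\prod_{p\le M}(1-p^{-2})(1-p^{-3})+o(1)\Bigr)T^6.
\end{equation}

Suppose that an integer pair $(u,v)\in TB$ is dependent modulo $p$.
Then the three points $(u_j,v_j)\in\Z^2$ reduce into one of the $p+1$
lines through the origin of $(\Z/p\Z)^2$. In other words, all three
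lie in one of $p+1$ lattices of covolume $p$. They have length
$O_B(T)$, and they span $\R^2$ because $u\times v\ne0$. By
Lemma~\ref{Le_2}, any lattice that occurs in this way offers
$O_B(T^2/p)$ choices for each of the three points. So the number of
integer pairs in $TB$ that are dependent modulo some $p>M$ is at most
$$
  \sum_{p>M}(p+1)\,O_B\bigl((T^2/p)^3\bigr)=O_B(T^6/M).
$$
Combine this with~\eqref{eq_small}, and let first $T$ and then $M$
tend to infinity.
\end{proof}

\begin{Le}\label{Le_4}
Let $0<\varepsilon\le1$. The number of $a\in Q_N$ whose reduced basis
has $|u|<\varepsilon\sqrt N$ is $O(\varepsilon^2N^3)$, with an
absolute implied constant.
\end{Le}

\begin{proof}
The vector $u$ is primitive, since $u\times v=a$ is. We have
$a\in L_u$ and $|a|\le2N$. The lattice $L_u$ has covolume $|u|$. It
contains the cross products of $u$ with the three coordinate unit
vectors, which span its plane and have length at most $|u|\le2N$. By
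Lemma~\ref{Le_2} there are $O(N^2/|u|)$ choices of $a$ for a given
$u$. As $O(k^2)$ integer vectors have $\max_j|u_j|=k$, the total is
$$
  O\Bigl(\sum_{1\le k<\varepsilon\sqrt N}k^2\cdot\frac{N^2}k\Bigr)
  =O(\varepsilon^2N^3).
$$
This is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th_1}]
Since $a=u\times v$, the map $\beta$ sends $Q_N$ injectively into the
set of primitive pairs in $\sqrt N\,D$. We check that its image
contains every primitive pair $(u,v)$ in $\sqrt N\,(D\setminus Z)$.
For such a pair $a=u\times v$ belongs to $Q_N$, and $(u,v)$ is a basis
of $L_a$ by~\eqref{eq_basis}. Also $2|u\cdot v|<|u|^2<|v|^2$ and
$u_1>0$. A member of a basis of $L_a$ other than $\pm u,\pm v$ has the
form $ku+lv$ with non-zero integers $k,l$, and
$$
  |ku+lv|^2-|v|^2>(k^2-|kl|+l^2-1)\,|u|^2\ge0.
$$
So a basis with the least sum of squared lengths consists of $\pm u$
and $\pm v$. Our choice of order and signs then gives
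$\beta(a)=(u,v)$.

On $D$ we have
$$
  3\ge|u\times v|^2=|u|^2|v|^2-(u\cdot v)^2\ge\tfrac34|u|^2|v|^2,
$$
so $|u|\le|v|\le2/|u|$. Hence for $0<\varepsilon\le1$ the sets
$E_\varepsilon=E\cap\{|u|\ge\varepsilon\}$ and
$E_\varepsilon\setminus Z$ are bounded. They have the same volume, and
their boundaries have measure zero.

Write $\nu_N(E)=\#\{a\in Q_N:\beta(a)\in\sqrt N\,E\}$. By the first
paragraph, $\nu_N(E_\varepsilon)$ lies between the numbers of
primitive pairs in $\sqrt N\,(E_\varepsilon\setminus Z)$ and in
$\sqrt N\,E_\varepsilon$. Lemma~\ref{Le_3} with $T=\sqrt N$ gives
$\nu_N(E_\varepsilon)/N^3\to\delta\vol E_\varepsilon$. By
Lemma~\ref{Le_4},
$$
  \delta\vol E_\varepsilon
  \le\liminf_{N\to\infty}\frac{\nu_N(E)}{N^3}
  \le\limsup_{N\to\infty}\frac{\nu_N(E)}{N^3}
  \le\delta\vol E_\varepsilon+O(\varepsilon^2).
$$
As $\varepsilon\to0$ the sets $E_\varepsilon$ increase to $E$, and we
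obtain
\begin{equation}\label{eq_count}
  \lim_{N\to\infty}\frac{\nu_N(E)}{N^3}=\delta\vol E.
\end{equation}
This applies to $E=D$, for which $\nu_N(D)=\#Q_N\le N^3$. Thus
$\vol D$ is finite. It is positive because $u=\frac12(1,-1,0)$,
$v=\frac12(1,1,-2)$ is an interior point of $D$. It remains to
divide~\eqref{eq_count} by the same relation for $D$.
\end{proof}

\section{Concluding remarks}

Comparing~\eqref{eq_count} with the classical asymptotics
$\#Q_N\sim N^3/\zeta(3)$, we find that the denominator in both
theorems is $\vol D=\zeta(2)=\pi^2/6$.

\medskip
Theorem~\ref{Th_1} says that $\beta(a)/\sqrt N$ converges in
distribution to a uniform random point $(u,v)$ of $D$. By
Lemma~\ref{Le_1}, the pair $(a/N,f_N(a))$ then converges in
distribution to $(u\times v,\Phi(u,v))$. Since $u\times v$ has
positive coordinates, the ratio $F(a)/\sqrt{a_1a_2a_3}$ has a limiting
distribution as well. Its density was announced in~\cite{SSU} and
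computed in~\cite{U}. We have not rederived that formula, nor the
rates of convergence found in~\cite{U,Li}.

\end{document}
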